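\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\dd}{\mathrm d}
\newcommand{\idle}{\ind_{\{I>0\}}}
\newcommand{\busy}{\ind_{\{I=0\}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\title{The Range of Stationary Limits\\in Idle-First Load Balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We determine all stationary population limits of a many-server system whose dispatcher uses an idle server when there is one and otherwise does at least as well as uniform routing.
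Suppose that $N$ servers have spare capacity $\Delta_N=o(\sqrt N)$ tending to $\beta\in[0,\infty]$.
The subsequential limits of the scaled population are exactly the laws with density proportional to $\exp\{-y+\int_1^y\gamma\}$, where $\gamma$ is measurable and $(1/y-1/\beta)^+\le\gamma(y)\le1/y$.
Join-the-shortest-queue attains the lower bound and join-idle-queue the upper bound, so the latter is asymptotically the worst policy in the class.
For fixed spare capacity, this removes the occupancy hypothesis from a theorem of You.
The result also covers spare capacity that vanishes at an arbitrary rate.
Convergence holds for the point probabilities and for exponential moments of every order below one, which is the optimal range.
The main step is an inequality for a single-server queue with a time-varying arrival rate.
\end{abstract}

\section{Introduction}

A dispatcher that knows which servers are idle must still place the jobs that arrive when all servers are busy.
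Join-the-shortest-queue (JSQ) makes the optimal choice~\cite{Winston}, while join-idle-queue (JIQ) chooses uniformly at random~\cite{Lu}.
Between them lie all idle-first rules whose selected queue is stochastically no longer than a uniformly chosen one.
We call these rules \emph{admissible} and ask which stationary congestion laws they can produce as the number of servers grows.

You~\cite{You} showed that all admissible rules have the same limit in the super-Halfin--Whitt and Halfin--Whitt regimes.
In nondegenerate slowdown (NDS), where spare capacity is fixed, the limit depends on the rule.
The main theorem of~\cite{You} identifies it under an additional hypothesis: the fraction of queues with waiting jobs must be approximated, in an idleness-weighted sense, by a locally Lipschitz function of the population.
Under that hypothesis the limit lies between those of JSQ and JIQ, and moments of order less than two converge.
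The hypothesis must be checked policy by policy, and it can fail.

We remove the hypothesis and characterize the set of limits (Theorem~\ref{thm:main}).
The characterization covers fixed spare capacity, spare capacity that grows below the square-root scale, and spare capacity that tends to zero at any rate.
In the last case the limits range from the exponential law to the Gamma law of shape two, and the mean delay under JIQ is asymptotically twice that under JSQ.
Throughout this range we prove a local limit theorem and convergence of exponential moments up to the critical exponent.
A bound valid for every system size (Theorem~\ref{thm:tails}) also extends the Halfin--Whitt and limit-interchange theorems of~\cite{You} to moments of all orders.

The difficult part is the comparison with JIQ.
If a fraction $a$ of the queues hold waiting jobs, the mean number of idle servers is about $(1-a)/a$.
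A quadratic balance equation suggests that JIQ minimizes the \emph{mean} of $a$ at a given population.
But $(1-a)/a$ is convex, so a policy that makes $a$ fluctuate might still waste more capacity than JIQ.
We rule this out by dominating the positions of waiting jobs by an auxiliary single-server queue that receives arrivals only while all servers are busy.
A convex functional of the law of this queue bounds the lost capacity with the exact constant (Lemma~\ref{lem:queue}).

\paragraph{Relation to earlier work.}
Table~\ref{tab} summarizes the comparison; $\Delta_N$ denotes the spare capacity of $N$ rate-one servers.

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}lp{0.40\textwidth}p{0.33\textwidth}@{}}
\toprule
Regime & Earlier stationary results & Here, for all admissible rules\\
\midrule
$\Delta_N\to0$ & JSQ, with exponential moments~\cite{JHM} & All limits; optimal exponent\\
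$\Delta_N=\beta$ & Rules with an occupancy approximation, moments below two~\cite{You} & All limits; optimal exponent\\
$1\ll\Delta_N\ll\sqrt N$ & JSQ, stretched exponential tails~\cite{ZBM}; admissible rules, moments below two~\cite{You} & Local limit; optimal exponent\\
$\Delta_N=\beta\sqrt N$ & JSQ~\cite{Braverman}; admissible rules, moments below two~\cite{You} & Exponential tails; all moments\\
\bottomrule
\end{tabular}
\caption{Stationary limits of the scaled population.}
\label{tab}
\end{table}

The NDS regime was introduced by Atar~\cite{Atar}.
Gupta and Walton~\cite{GW} obtained its JSQ diffusion and proposed the limits for JIQ and one-job priority that were proved in~\cite{You}.
For $\Delta_N=N^{1-r}$, the exponential limit of JSQ is due to Hurtado-Lange and Maguluri~\cite{HM} when $r>2$, and to Jhunjhunwala, Hurtado-Lange, and Maguluri~\cite{JHM} when $r>1$.
Zhou et al.~\cite{Zhou} showed that JIQ need not be heavy-traffic optimal with two servers; Theorem~\ref{thm:main} gives the size of its loss with many servers.
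Kalimulina~\cite{Kalimulina} treats shortest-of-$d$ routing with fixed $d$ and unit spare capacity.
That rule can miss idle servers and is not admissible.

Several of our tools come from~\cite{You}: the product identity for idleness, the cubic potential, the quadratic idleness corrector, and the use of an idleness-weighted population measure.
We apply the first two under an exponential tilt, in the spirit of the transform method used in~\cite{JHM}.
The coupling in Lemma~\ref{lem:basic} is the standard majorization coupling; see, for example,~\cite{MBLW}.

\paragraph{Organization.}
Section~\ref{sec:model} gives the model and the results.
Section~\ref{sec:estimates} proves the estimates that hold uniformly over admissible policies, and Section~\ref{sec:proofs} deduces the description of the limits.
Three supporting proofs are in the appendices.

\section{Admissible routing and stationary performance}
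\label{sec:model}

Each of $N$ servers has its own unbounded first-come, first-served queue and rate-one exponential service times.
Jobs arrive in a Poisson stream of rate $\lambda=N-\Delta$, where $0<\Delta=\Delta_N<N$.
Let $Q_i$ be the number of jobs at server $i$.
An arrival joins a server $\iota$ whose distribution depends only on $N$ and the current vector $Q$.

\begin{assumption}[Admissible routing]
\label{ass}
An arrival joins an idle server whenever one exists.
In every state and for every $k\ge1$,
\[
 \Pp(Q_\iota\ge k\mid Q)\le\#\{i:Q_i\ge k\}/N.
\]
\end{assumption}

This is Assumption~1 of~\cite{You}, and it is in force throughout.
An admissible policy has \emph{one-job priority} if it joins a queue with at most one job whenever possible; JSQ is an example.
Under Assumption~\ref{ass} the chain $Q$ is irreducible and positive recurrent~\cite[Lemma~1]{You}.
All quantities below are stationary, and we usually omit the index $N$.

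Let $J_i=(Q_i-1)^+$ be the number of waiting jobs at server $i$.
Put
\[
 S=\sum_iQ_i,\qquad W=\sum_iJ_i,\qquad I=\#\{i:Q_i=0\},\qquad Z=\#\{i:J_i\ge1\},
\]
and let $U=S-N=W-I$.
Flow balance gives $\E I=\Delta$.
With $\rho=\lambda/N$ and $n=N/\Delta$, the scaled quantities are
\[
 Y=U/n,\qquad V=W/n,\qquad a=Z/N.
\]
We describe the law of $Y$ by the step density
\[
 p_N(y)=n\,\Pp(S=N+\lfloor ny\rfloor),\qquad y\in\R.
\]

\subsection{The set of stationary limits}

For $\beta\in[0,\infty]$, put $\gamma_\beta(y)=(1/y-1/\beta)^+$, so that $\gamma_0=0$ and $\gamma_\infty(y)=1/y$.
Let $\cC_\beta$ be the set of measurable functions $\gamma$ on $(0,\infty)$ with
\[
 \gamma_\beta(y)\le\gamma(y)\le1/y.
\]
For $\gamma\in\cC_\beta$, let $\pi_\gamma$ be the probability law on $(0,\infty)$ with density
\begin{equation}
 p_\gamma(y)\ \propto\ \exp\Bigl\{-y+\int_1^y\gamma(u)\,\dd u\Bigr\}.
 \label{eq:density}
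\end{equation}
The right side is at most $\max\{1,y\}e^{-y}$ and is therefore integrable.

\begin{theorem}[All stationary limits]
\label{thm:main}
Suppose that $\Delta_N=o(\sqrt N)$ and $\Delta_N\to\beta\in[0,\infty]$.
\begin{enumerate}
\item[(a)] For any sequence of admissible policies, every subsequence has a further subsequence along which, for some $\gamma\in\cC_\beta$,
\begin{equation}
 \int_\R(1+e^{\kappa y})\,|p_N(y)-p_\gamma(y)|\,\dd y\longrightarrow0
 \qquad\text{for every }0\le\kappa<1.
 \label{eq:main}
\end{equation}
Along it, $p_N\to p_\gamma$ locally uniformly on $(0,\infty)$, and the law of $Y_N$ converges to $\pi_\gamma$ in Wasserstein distance of every order.
\item[(b)] For every $\gamma\in\cC_\beta$, some sequence of admissible policies has these properties along the full sequence.
\item[(c)] Along the full sequence, JIQ gives $\gamma(y)=1/y$, and one-job priority gives $\gamma=\gamma_\beta$.
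\end{enumerate}
\end{theorem}

The range of $\kappa$ cannot be enlarged, since $\gamma\ge0$ implies $\int e^yp_\gamma(y)\,\dd y=\infty$.
For $\beta=\infty$ the class $\cC_\beta$ has one member.
In this case the weak limit is Theorem~2 of~\cite{You}, which we use; the local limit and the higher moments are new.
For $\Delta_N=\beta$, the population per server is $S/N=1+Y/\beta$, and the drift coefficient of~\cite[Theorem~1]{You} is $g(x)=\beta\gamma(\beta(x-1))$.
That theorem produces only locally Lipschitz coefficients, so part~(b) shows that its hypothesis excludes limits that do occur.

\begin{corollary}[Best and worst policies]
\label{cor:extremal}
In the setting of Theorem~\ref{thm:main}, let $f$ be nondecreasing with $|f(y)|\le C(1+e^{\kappa y})$ for some $0\le\kappa<1$.
Taking the infimum and supremum over admissible policies,
\[
 \inf\E f(Y_N)\longrightarrow\int f\,\dd\pi_{\gamma_\beta},
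 \qquad
 \sup\E f(Y_N)\longrightarrow\int_0^\infty f(y)\,ye^{-y}\,\dd y.
\]
The possible limits of $\Delta_N$ times the mean waiting time form the interval $[\int y\,\pi_{\gamma_\beta}(\dd y),\,2]$.
For $\beta=0$ this interval is $[1,2]$.
\end{corollary}

In NDS we can also identify the joint limit with idleness when $a$ remains random given the population.

\begin{corollary}[Idleness in NDS]
\label{cor:nds}
Let $\Delta_N=\beta\in(0,\infty)$.
For any admissible policies, $(I_N)$ is uniformly integrable.
If $(Y_N,a_N)\Rightarrow(Y,A)$ along a subsequence, with $Y\sim\pi_\gamma$, then $A>0$ almost surely and $(Y_N,a_N,I_N)\Rightarrow(Y,A,I)$, where
\[
 \Pp(I=i\mid Y,A)=A(1-A)^i\quad(i\ge0),
 \qquad
 \beta\gamma(Y)=\E\Bigl[\frac{1-A}{A}\Bigm|Y\Bigr].
\]
\end{corollary}

Theorem~1 of~\cite{You} is the case in which $A$ is a locally Lipschitz function of $Y$.
By uniform integrability, the idleness-weighted approximation assumed there is equivalent to convergence in probability of the same error.
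In particular, the queue-tail condition in~\cite[Proposition~3]{You} can be dropped.

\subsection{Exponential moments}

Put $\Lambda^2=N+\Delta^2/2$.

\begin{theorem}[Uniform exponential moments]
\label{thm:tails}
\leavevmode
\begin{enumerate}
\item[(a)] For every $N$, every $0<\Delta<N$, and every admissible policy,
\[
 \E\Bigl(1+\frac{\Delta}{1000\Lambda^2}\Bigr)^{S-N}\le2.
\]
\item[(b)] If $\Delta_N=o(\sqrt N)$ and $0\le\kappa<1$, then $\limsup_N\sup\E e^{\kappa Y_N}<\infty$, where the supremum is over admissible policies.
\end{enumerate}
\end{theorem}

Theorems~2--4 of~\cite{You} give stationary limits for $Y$, $V$, and $Z/n$ in the super-Halfin--Whitt regime and for $(-I,Z)/\sqrt N$ in the Halfin--Whitt regime.
They also give fixed-time and iterated limits from initial laws bounded by a constant multiple of the stationary law.
These limits are stated in Wasserstein distance of order $p<2$.

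\begin{corollary}[Moments of all orders]
\label{cor:moments}
Each of these limits holds in Wasserstein distance of every order $p\ge1$.
\end{corollary}

\section{Uniform estimates for congestion and idleness}
\label{sec:estimates}

Let $\cL$ be the generator of $Q$, and write
\[
 \alpha=\rho\busy,\qquad M=N-I-Z,\qquad P=\sum_iJ_i^2,
\]
\[
 Z_k=\#\{i:J_i\ge k\},\qquad H_k=\sum_i(J_i-k)^+.
\]
Thus $M$ counts one-job queues, $Z_1=Z$, and $H_0=W$.
No transition changes both $I$ and $J$, and $J$ cannot increase while $I>0$.
For nonnegative nondecreasing $f$, Assumption~\ref{ass} gives $\lambda\busy\E[f(J_\iota)\mid Q]\le\alpha\sum_if(J_i)$.
Consequently,
\begin{equation}
 \cL S=I-\Delta,\qquad
 \cL I=\Delta-I+N(\alpha-a),\qquad
 \cL H_k\le\alpha Z_k-Z_{k+1}\quad(k\ge1).
 \label{eq:generators}
\end{equation}
The second identity and $\Pp(I>0)\le\Delta$ give
\begin{equation}
 \E(1-a)=\E(1-\alpha)\le2\Delta.
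 \label{eq:one-minus}
\end{equation}

The total jump rate is at most $2N$.
Hence the expected number of holding intervals spent in a set $\mathcal A$ during $[0,t]$ is at most
\begin{equation}
 (1+2Nt)\,\Pp(Q\in\mathcal A).
 \label{eq:visits}
\end{equation}
We also use the comparison theorem~\cite[Theorem~14.3.7]{MT}, applied to the uniformized chain: if $\cV,f,g$ are finite and nonnegative and $\cL\cV\le g-f$, then $\E f\le\E g$.
It does not require $\cV$ to be integrable.
All constants below are independent of the policy.

\begin{lemma}[Integrability and idleness tails]
\label{lem:basic}
We have $\E z^S<\infty$ for $1\le z<1/\rho$, and
\[
 \Pp(I\ge\lceil\Delta\rceil+k)\le\min\{1,\Delta\}\,e^{-k(k-1)/(2N)},\qquad k\ge0.
\]
\end{lemma}

The proof is in Appendix~\ref{app:basic}.

\subsection{Moment bounds under an exponential tilt}
\label{sec:tilt}

Fix $z=1+\sigma\in[1,1/\rho)$ and put $\delta=N-\lambda z=\Delta-\lambda\sigma>0$.
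Write $\E_zF=\E[z^UF]/\E z^U$.
Let $\cG_0$ be the generator obtained from $\cL$ by changing the arrival rate to $\lambda z^2$.
A direct calculation gives
\[
 \cG F:=z^{1-U}\cL(z^UF)=\sigma(I-\delta)F+\cG_0F.
\]
Taking $F=1$ gives $\E[(I-\delta)z^U]=0$.
This identity and its derivative in $z$ read
\begin{equation}
 \E_zI=\delta,\qquad \delta\,\E_zU=\E_z[IU]+\lambda z.
 \label{eq:tilt-balance}
\end{equation}

The next lemma is a tilted form of~\cite[Lemma~2]{You}.
Put $\chi(i)=\sum_{0\le k<i}kz^{-k}$.

\begin{lemma}[Tilted product inequality]
\label{lem:product}
If $\Phi\ge0$ is a nondecreasing function of $J$, then
\[
 \cL\bigl[\chi(I)z^W\Phi\bigr]\le z^U\Phi\,\bigl(\Lambda^2\idle-I^2/2-IZ\bigr).
\]
\end{lemma}

\begin{proof}
Transitions of $J$ contribute zero when $I=0$ and a nonpositive amount when $I>0$.
Transitions of $I$ contribute $z^U\Phi$ times
\[
 MI-\lambda z(I-1)^+=(N-\delta)\idle+\delta I-I^2-IZ.
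\]
Finally, $\delta I-I^2/2\le(\Delta^2/2)\idle$.
\end{proof}

Now let $0<\sigma\le s\le1$, and define
\[
 \varphi_r(j)=\sum_{m\ge r}s^{m-r}\binom jm,\qquad
 D=\sum_i\varphi_2(J_i),\qquad
 T=\sum_i\varphi_3(J_i+1).
\]
We have $\varphi_r(j+1)=\varphi_r(j)+\varphi_{r-1}(j)$ and $s\varphi_{r+1}\le\varphi_r$.
It follows that $s\varphi_3(j+1)\le2\varphi_2(j)$ and $z\varphi_2(j+1)-\varphi_2(j)\le3\varphi_1(j)$.
Moreover, $s\binom j2\le j+s^2\binom{j+1}3$, so
\[
 \varphi_1(j)=j+s\binom j2+s^2\varphi_3(j)\le2j+2s^2\varphi_3(j+1).
\]
Since $\lambda z\le N$, the arrival terms of $\cG_0T$ are at most $z\busy\sum_i\varphi_2(J_i+1)$, and its service terms equal $-D$.
Therefore
\begin{equation}
 sT\le2D,\qquad
 \cG T\le\sigma(I-\delta)T+6(W+s^2T)\busy-D\idle.
 \label{eq:potential}
\end{equation}

\begin{lemma}[From dissipation to exponential moments]
\label{lem:reduction}
If $\E_z[D\idle]\le C_0\E_zW$, then, with $C_1=2C_0+5$,
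\[
 \E_zW\le C_1\Lambda^2/\delta,\qquad
 \E_z[IW]\le C_1\Lambda^2,\qquad
 \log\E z^U\le C_1\sigma\Lambda^2/\delta.
\]
\end{lemma}

\begin{proof}
Put $m=\E_zW$.
We have $W^2\le ZP$ and $P\le2D+W$.
Lemma~\ref{lem:product} with $\Phi=P$ thus gives $\E_z[IW^2]\le(2C_0+1)\Lambda^2m$.
By Cauchy--Schwarz and~\eqref{eq:tilt-balance},
\[
 \E_z[IW]\le\{(2C_0+1)\Lambda^2\delta m\}^{1/2},
 \qquad
 \delta m\le\delta^2+N+\E_z[IW].
\]
Hence $\delta m\le2\delta^2+2N+(2C_0+1)\Lambda^2\le C_1\Lambda^2$, which gives the first two bounds.
Jensen's inequality applied to $\E_zz^{-U}=1/\E z^U$ gives $\log\E z^U\le\E_zU\log z\le\sigma m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tails}(a)]
Take $\sigma=\Delta/(1000\Lambda^2)$ and $s=6\sigma\Lambda$.
Then $\delta\ge0.999\Delta$, $\sigma\le s\le1$, and $6s^2\le\sigma\delta/2$.
Let $\cV=z^{U+1}T+(\sigma/\Lambda)\chi(I)z^WT$.
We use Lemma~\ref{lem:product}, \eqref{eq:potential}, and $I-I^2/(2\Lambda)\le\Lambda/2$ to obtain
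\[
 z^{-U}\cL\cV
 \le6W+(6s^2-\sigma\delta)T+\bigl(\tfrac32\sigma\Lambda T-D\bigr)\idle
 \le6W-\tfrac12\bigl(\sigma\delta T+D\idle\bigr).
\]
The comparison theorem gives
\begin{equation}
 \E_z\bigl[\sigma\delta T+D\idle\bigr]\le12\,\E_zW.
 \label{eq:dissipation}
\end{equation}
Lemma~\ref{lem:reduction} now yields $\log\E z^U\le29/999$.
\end{proof}

Part~(b) needs one more corrector and is proved in Appendix~\ref{app:sharp}.
For the rest of this section, suppose that $\Delta\le B$ for a constant $B\ge1$.
No lower bound on $\Delta$ is imposed.

\begin{proposition}[Bounds for bounded spare capacity]
\label{prop:moments}
We have $\E I^2=O(N^{2/3}\Delta)$,
\[
 \E W+\E[P\idle]+\E[(1-a)P]=O(n),\qquad
 \E[IP]=O(n\sqrt N),\qquad
 \E P=O(n^2/\sqrt N),
\]
and $\Pp(I>0,\ \max_iJ_i\ge N^{2/3}/\Delta)=O(\Delta N^{-2})$.
\end{proposition}

\begin{proof}
The first bound follows from $\E I=\Delta$ and Lemma~\ref{lem:basic}.
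Take $z$ and $s$ as in the preceding proof, so $s$ is of exact order $\Delta/\sqrt N$.
Since $z^U\ge z^{-N}\ge e^{-B/1000}$ and $\E z^U\le2$, we have $\E F=O(\E_zF)$ for $F\ge0$.
Thus~\eqref{eq:dissipation} and Lemma~\ref{lem:reduction} give
\[
 \E W+\E[D\idle]=O(n),\qquad \E[IW]=O(N),\qquad \E T=O(n^2/\Delta).
\]
In particular, $\E[P\idle]=O(n)$.
The bound on $\E P$ follows from $P^2\le W\sum_iJ_i^3\le W(6T+W)$ and Cauchy--Schwarz.
Lemma~\ref{lem:product} with $z=1$ gives $\E[I^2P]=O(Nn)$, and Cauchy--Schwarz then bounds $\E[IP]$.
Stationarity of $IP$ gives $\E[MP]=\lambda\E[P\idle]+\E[I(2W-Z)]$.
Since $N(1-a)\le M+N\idle$, this bounds $\E[(1-a)P]$.
Finally, for $j\ge N^{2/3}/\Delta$ and large $N$, we have $\varphi_2(j)\ge s^{10}\binom j{12}\ge cs^{-2}N^2$ with $c>0$.
Markov's inequality for $D\idle$ and $ns^2=O(\Delta)$ give the last bound.
\end{proof}

\subsection{Averaging idleness}

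A general policy may store waiting jobs in a few long queues.
The next lemma shows that this cannot make $a$ small, except on an event that is negligible even when weighted by $I/\Delta$.
Its proof is in Appendix~\ref{app:barrier}.

\begin{lemma}[Lower bound on the waiting fraction]
\label{lem:barrier}
For $y_0>0$, put $a_0=\min\{1/8,y_0/(4B)\}$.
Then $\Pp(V\ge y_0,\ a<a_0)=O(\Delta N^{-2})$.
\end{lemma}

\begin{lemma}[Idleness averaging]
\label{lem:average}
Let $\omega$ be a function of the state that is bounded uniformly in $N$ and changes by $O(1/N)$ at each transition.
Then
\begin{equation}
 \E[\omega(\alpha-a)]=o(\Delta),\qquad
 \E[\omega aI]=\E[\omega\idle]+o(\Delta).
 \label{eq:average}
\end{equation}
If $h$ is Lipschitz with compact support in $[y_0,\infty)$ and $\bar a=\max\{a,a_0\}$, then
\begin{equation}
 \E[h(Y)I]=\E\bigl[h(Y)(1-a)/\bar a\bigr]+o(\Delta).
 \label{eq:idleness}
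\end{equation}
\end{lemma}

\begin{proof}
We have $\cL\omega=O(1)$, and $I$ jumps at mean rate $2\lambda\Pp(I>0)\le2N\Delta$.
Stationarity of $\omega I/N$ and~\eqref{eq:generators} give the first identity, with error $O(\Delta/N)$.
For the second, we use $\omega I(I-1)/(2N)$ and
\[
 \cL\frac{I(I-1)}{2N}=\rho\idle-aI+\frac{\Delta I-I^2}N.
\]
The error is $O(\E I^2/N)=o(\Delta)$.
Now take $\omega=h(Y)/\bar a$ and note that $0\le1-\alpha-\idle\le\Delta/N$.
Since $V\ge Y$ and $I\le N$, Lemma~\ref{lem:barrier} gives $\E[h(Y)I]=\E[\omega aI]+o(\Delta)$, and~\eqref{eq:idleness} follows.
\end{proof}

\subsection{Comparison with a time-varying single-server queue}

Fix an integer $K\ge1$ and $\vartheta\in(0,1)$.
Let $\alpha(\cdot)$ be a piecewise constant function with values in $[0,1]$.
Consider a birth--death chain on $\{K-1,K,\ldots\}$.
Its birth rate is $\alpha(t)/K$ at $K-1$; elsewhere its birth rate is $\alpha(t)$ and its death rate is one.
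For $k\ge K$, let $r_k(t)$ be the probability that the chain is at least $k$, with $r_k(0)=\vartheta^k$.
Put $u=1-r_K$.

\begin{lemma}[An inequality for the time-varying queue]
\label{lem:queue}
For every $t\ge0$,
\[
 \int_0^t(1-\alpha)\Bigl\{\frac Ku-2(K-1)\Bigr\}\,\dd t'
 \le t+\Bigl(K+\frac1{1-\vartheta}\Bigr)^2.
\]
\end{lemma}

For $K=1$ the chain is an $M_t/M/1$ queue and $u$ is its probability of being empty.
The lemma then bounds the long-run average of $(1-\alpha)/u$ by one, the value attained by any constant rate $\alpha<1$.

\begin{proof}
Put $d_k=r_k-r_{k+1}$ for $k\ge K$, and define $d_{K-1}=u/K$ and $r_{K-1}=r_K+u/K\le1$.
With these conventions, the vectors $x_k=(r_k,d_k)$ satisfy
\[
 x_k'=\alpha(x_{k-1}-x_k)+(x_{k+1}-x_k),\qquad k\ge K.
\]
Let $F_k=r_k^2/(2d_k)$.
The function $r^2/(2d)$ is convex on $d>0$, so
\[
 F_k'\le\alpha(F_{k-1}-F_k)+F_{k+1}-F_k,\qquad k\ge K.
\]
Put $c=c(u)=r_{K-1}/d_{K-1}=1+K(1-u)/u$ and $g(u)=\frac12\int_u^1c(v)^2\,\dd v$.
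Since $u'=d_K-\alpha d_{K-1}$, we have $g(u)'=\alpha F_{K-1}-c^2d_K/2$.
Also, $2F_{K-1}=cr_K+r_{K-1}$ and $F_K+c^2d_K/2\ge cr_K$.
Summation gives
\begin{align*}
 \Bigl(g(u)+\sum_{k=K}^jF_k\Bigr)'
 &\le2\alpha F_{K-1}-F_K-c^2d_K/2+F_{j+1}\\
 &\le1-(1-\alpha)(1+cr_K)+F_{j+1},
\end{align*}
where $1+cr_K=K/u-(K-1)(2-u)\ge K/u-2(K-1)$.

The probability of making no jump gives $d_k(t)\ge e^{-2t}(1-\vartheta)\vartheta^k$.
Bounding the births by a rate-one Poisson process gives $r_k(t)\le\vartheta^{k-K}e^{t(1/\vartheta-1)}$.
Hence $F_{j+1}\to0$ uniformly on bounded time intervals.
At time zero, $\sum_{k\ge K}F_k\le1/(2(1-\vartheta)^2)$.
Since $c(v)\le K/v$, we also have
\[
 g(u(0))\le\frac{K^2}{2(1-\vartheta^K)}\le\frac{K^2}2+\frac K{2(1-\vartheta)}.
\]
We integrate in time and let $j\to\infty$.
\end{proof}

The tails $r_k$ will dominate the fractions $H_k/W$ of waiting jobs beyond position $k$.
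This leads to the sharp upper bound on idleness.

\begin{proposition}[Idleness is at most that of JIQ]
\label{prop:upper}
For every Lipschitz $h\ge0$ with compact support in $(0,\infty)$,
\[
 \Delta^{-1}\E[h(Y)I]\le\E[h(Y)/Y]+o(1).
\]
\end{proposition}

\begin{proof}
Let $h$ be supported in $[y_0,y_1]$, put $\tilde h(y)=h(y)/y$, and take $a_0$ from Lemma~\ref{lem:barrier}.
Since $V-Y=I/n$ and $\E I^2=o(N)$, we may replace $Y$ by $V$ on both sides.
Fix $\varepsilon,R,\tau>0$ and $0<\eta<\min\{1,y_1\}$, and put
\[
 K=\lceil\varepsilon/\Delta\rceil,\qquad
 \ell=\lceil R/\Delta\rceil,\qquad
 \vartheta=1-\frac\eta{y_1\ell},\qquad
 t_*=\frac\tau{\Delta^2}.
\]
The constant $C$ below depends only on $h$ and $B$.
Let
\[
 b=\frac{W-H_K}{NK}=\frac1{NK}\sum_i\min\{J_i,K\}\le a,
 \qquad\bar b=\max\{b,a_0\}.
\]
Then $\bar b\le a$ whenever $a\ge a_0$.
Lemma~\ref{lem:barrier} and~\eqref{eq:average} with $\omega=h(V)/\bar b$ give
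\begin{equation}
 \E[h(V)I]\le\E\bigl[h(V)\idle/\bar b\bigr]+o(\Delta).
 \label{eq:to-b}
\end{equation}

\emph{Cycles.}
Call a state \emph{regular} if $V\in[y_0,y_1]$ and $H_\ell\le\eta n$.
Since $H_\ell\le P/\ell$, Proposition~\ref{prop:moments} shows that irregular states contribute at most $C\Delta/(R\eta)$ to the last expectation in~\eqref{eq:to-b}.

Run the stationary process on $[0,t_*]$.
A cycle starts at the first time $t_0$ at which the state is regular.
At $t_0$ we start the chain of Lemma~\ref{lem:queue}, driven by $\alpha(t)=\rho\ind_{\{I(t)=0\}}$, and set
\[
 \Xi_0=W-W(t_0)-\eta n,\qquad
 \Xi_k=H_k-W(t_0)r_k-\eta n\quad(k\ge K).
\]
At time $t_0$, every $\Xi_k$ is nonpositive.
For $k\ge\ell$ this follows from $H_\ell\le\eta n$, and for $k<\ell$ from $W(t_0)(1-\vartheta^k)\le\eta n$.
The cycle \emph{fails} at the first time $t_1$ at which $|W-W(t_0)|\ge\eta n$ or $\Xi_K\ge\eta n$.
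If there is no failure, it ends at $t_1=t_*$.
After a failure, a new cycle starts at the next regular time.

\emph{Failures of the comparison.}
During a cycle, $\Xi_0\le0$.
Using~\eqref{eq:generators} and $KZ_K\le W-H_K$, we bound the drift of $\Xi_k$ by
\[
 \frac\alpha K(\Xi_0-\Xi_K)+\Xi_{K+1}-\Xi_K\quad(k=K),
 \qquad
 \alpha(\Xi_{k-1}-\Xi_k)+\Xi_{k+1}-\Xi_k\quad(k>K).
\]
Put $x_k=(\Xi_k^+)^2$ and $\mathcal E=\sum_{k\ge K}x_k$, which is a finite sum.
Convexity gives $2\Xi_k^+(\Xi_j-\Xi_k)\le x_j-x_k$.
The first-order terms in the drift of $\mathcal E$ therefore sum to at most $(\alpha-\alpha/K-1)x_K\le0$.
Each unit jump of an $H_k$ adds at most one to the second-order terms, and these jumps have total rate at most $2W$.
Since $\mathcal E(t_0)=0$, the sum of $\mathcal E(t_1)$ over all cycles has expectation at most $2t_*\E W=O(nt_*)$.

If $\Xi_K\ge\eta n$, then $\Xi_{K+j}\ge\eta n-Nj$ for all $j\ge0$, so $\mathcal E\ge(\eta n)^3/(8N)$.
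The expected number of such failures is thus $O(Nt_*/n^2)=O(1/N)$.

\emph{Failures caused by the population.}
Let $\mathcal M$ be the compensated martingale of $S$; its predictable quadratic variation is at most $2Nt$.
Recall that $W=S-N+I$.
If $|W(t_1)-W(t_0)|\ge\eta n$, then one of the quantities
\[
 \int_{t_0}^{t_1}(I+\Delta)\,\dd t,\qquad
 |\mathcal M(t_1)-\mathcal M(t_0)|,\qquad
 \max\{I(t_0),I(t_1)\}
\]
is at least $\eta n/3$.
The cycles are disjoint, so the expected numbers of failures of the first two kinds are at most $6\Delta t_*/(\eta n)$ and $18Nt_*/(\eta n)^2$.
Both are $O(1/N)$.
By~\eqref{eq:visits}, the expected number of the third kind is at most $2(1+2Nt_*)\Pp(I\ge\eta n/3)$.
This is zero if $\Delta<\eta/3$, because then $\eta n/3>N$.
Otherwise $t_*$ is bounded, and Lemma~\ref{lem:basic} makes it $o(1)$.
Thus the expected number of cycles is at most $1+o(1)$.

\emph{Idleness within a cycle.}
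Put $v=V(t_0)$.
On $[t_0,t_1)$ we have $W-H_K\ge n(vu-3\eta)$.
Since $K\Delta\ge\varepsilon$, this gives $vu/(K\Delta)\le b+3\eta/\varepsilon$, and hence
\[
 \frac1{\bar b}\le(1+\eta')\frac\Delta v\frac Ku,
 \qquad\eta'=\frac{3\eta}{\varepsilon a_0}.
\]
Also, $\idle\le1-\alpha$ and $|V-v|\le\eta$.
Lemma~\ref{lem:queue} therefore gives
\[
 \int_{t_0}^{t_1}\frac{h(V)\idle}{\bar b}\,\dd t
 \le(1+\eta')\Delta\Bigl\{\int_{t_0}^{t_1}\bigl[\tilde h(V)+C\eta+C(K-1)(1-\alpha)\bigr]\dd t+\frac{C'}{\Delta^2}\Bigr\},
\]
where $C'$ depends on $h,B,\varepsilon,\eta,R$ but not on $\tau$ or $N$.
By~\eqref{eq:one-minus}, $(K-1)\E(1-\alpha)\le2\varepsilon$.
Every regular time before $t_*$ belongs to a cycle.
We sum over cycles, take expectations, and divide by $\Delta t_*$ to get
\[
 \Delta^{-1}\E\bigl[h(V)\idle/\bar b\bigr]
 \le(1+\eta')\Bigl\{\E\tilde h(V)+C\eta+2C\varepsilon+\frac{C'}\tau\Bigr\}+\frac C{R\eta}+o(1).
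\]
Use~\eqref{eq:to-b} and let $N\to\infty$, $\tau\to\infty$, $R\to\infty$, $\eta\to0$, and $\varepsilon\to0$, in this order.
\end{proof}

\section{Proofs of the main results}
\label{sec:proofs}

Let $\mu_N$ be the law of $Y$, and let $\nu_N(\cdot)=\E[I\ind_{\{Y\in\cdot\}}]/\Delta$.
Both are probability measures.

\subsection{Identifying subsequential limits}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Level crossing gives $\lambda\Pp(S=j-1)=\E[(N-I)\ind_{\{S=j\}}]$.
Summing over the levels above $j$ yields the exact identity
\begin{equation}
 n\,\Pp(S=j)=\Pp(S\ge j)-\Delta^{-1}\E[I\ind_{\{S>j\}}].
 \label{eq:local}
\end{equation}
In particular, Theorem~\ref{thm:tails}(b) gives, for each $0\le\kappa<1$ and large $N$,
\begin{equation}
 p_N(y)\le\min\{1,C_\kappa e^{-\kappa y}\}.
 \label{eq:domination}
\end{equation}
The negative part of $Y$ is at most $I/n$, and all moments of $I/n$ tend to zero by Lemma~\ref{lem:basic}.
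Thus $Y_N$ has bounded moments of every order, and its limits are carried by $[0,\infty)$.
For the $z$ of Theorem~\ref{thm:tails}(a), equation~\eqref{eq:tilt-balance} gives $\E[Iz^U]\le2\Delta$, so no mass of $\nu_N$ escapes to $+\infty$.

Pass to a subsequence along which $\mu_N\Rightarrow\mu$ on $\R$ and $\nu_N\Rightarrow\nu$ on $[-\infty,\infty)$.
By~\eqref{eq:local}, for all but countably many $y$,
\begin{equation}
 p_N(y)\longrightarrow p(y):=\mu((y,\infty))-\nu((y,\infty)).
 \label{eq:p}
\end{equation}
The function $p_N$ is the density of $Y$ plus an independent uniform variable on $[0,1/n]$.
Bounded convergence therefore shows that $p$ is a density for $\mu$.

If $\beta=\infty$, then $\mu$ has density $ye^{-y}$ by~\cite[Theorem~2]{You}.
Since $p$ is right-continuous, $p=p_{\gamma_\infty}$ on $(0,\infty)$.

Suppose that $\beta<\infty$.
Proposition~\ref{prop:upper} gives $\nu(\dd y)\le\mu(\dd y)/y$ on $(0,\infty)$.
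The inequality $a\le\min\{1,V/\Delta\}$ gives $(1-a)/a\ge\Delta(1/V-1/\Delta)^+$ when $a>0$.
Together with~\eqref{eq:idleness} and Lemma~\ref{lem:barrier}, this yields $\nu\ge\gamma_\beta\mu$ on $(0,\infty)$.
Hence $\nu=\gamma\mu$ there for some $\gamma\in\cC_\beta$.
By~\eqref{eq:p}, $p$ is locally absolutely continuous on $(0,\infty)$ with $p'=(\gamma-1)p$, so $p=p_\gamma$.

In both cases the two monotone functions in~\eqref{eq:p} are continuous on $(0,\infty)$, so the convergence is locally uniform there.
Scheff\'e's lemma and~\eqref{eq:domination} give~\eqref{eq:main}.
The moment bounds give Wasserstein convergence of every order.
\end{proof}

\subsection{Attaining every limit}

For $\beta=\infty$, parts~(b) and~(c) follow from~(a).
For $\beta<\infty$, we show that each extreme value of $\gamma$ can be enforced on a chosen set of populations.

\begin{lemma}[Local identification]
\label{lem:local}
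Let $\beta<\infty$, let $O\subset(0,\infty)$ be open, and let $\pi_\gamma$ be a subsequential limit.
If the policies agree with JIQ in all states with $Y\in O$, then $\gamma(y)=1/y$ almost everywhere on $O$.
If they have one-job priority in those states, then $\gamma=\gamma_\beta$ almost everywhere on $O$.
\end{lemma}

\begin{proof}
Let $h\in C_c^2(O)$ be nonnegative and supported in $[y_0,y_1]$.
Taylor's formula gives
\begin{equation}
 |\cL h(Y)|\le C\bigl(I/n+N/n^2\bigr).
 \label{eq:taylor}
\end{equation}
Put $\Phi=\sum_iJ_i(J_i+1)/2\le P$.
In the generator of $h(Y)\Phi$, the cross term is at most $C(2W+N)/n$ in absolute value.
Stationarity, \eqref{eq:taylor}, and Proposition~\ref{prop:moments} therefore give
\begin{equation}
 \E[h(Y)\cL\Phi]=O(\sqrt N).
 \label{eq:quadratic}
\end{equation}

\emph{Join-idle-queue.}
Here $\cL\Phi=\alpha(W+N)-W$ when $Y\in O$.
We divide~\eqref{eq:quadratic} by $n$, replace $V$ by $Y$ at a cost $O(\Delta/n)$, and apply~\eqref{eq:average} to obtain
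\[
 \E\bigl[h(Y)\{a(Y+\Delta)-Y\}\bigr]=o(\Delta).
\]
The same holds with $h(y)(y+\Delta)/y^2$ in place of $h(y)$, because these functions have uniformly bounded $C^2$ norms.
The tangent to $(1-a)/a$ at $a=Y/(Y+\Delta)$ gives
\[
 \frac{1-a}a\ge\frac\Delta Y-\frac{Y+\Delta}{Y^2}\{a(Y+\Delta)-Y\}.
\]
By~\eqref{eq:idleness} and Lemma~\ref{lem:barrier}, $\Delta^{-1}\E[h(Y)I]\ge\E[h(Y)/Y]-o(1)$.
Since $\gamma\le1/y$ and $p_\gamma>0$, this proves the first assertion.

\emph{One-job priority.}
Now $\cL\Phi\le N-W\ind_{\{a<1\}}$ when $Y\in O$.
Since $W\ge y_0n$ when $h(Y)>0$, equation~\eqref{eq:quadratic} gives $\E[h(Y)\ind_{\{a<1\}}]=O(\Delta)$.

Let $m=\sum_i(2-Q_i)^+$.
It lies between $N(1-a)$ and $2N(1-a)$, so $\E m=O(N\Delta)$ by~\eqref{eq:one-minus}.
When $Y\in O$, it increases at rate $N-I-Z_2$ and, while positive, decreases at rate $\lambda$.
Hence
\[
 \cL\binom m2\le m(\Delta-Z_2)+N\ind_{\{a<1\}}.
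\]
In the stationary equation for $h(Y)\binom m2$, the terms that involve increments of $h(Y)$ are $O(N\Delta^2)$, by~\eqref{eq:taylor} and $m\le2N$.
It follows that $\E[h(Y)(1-a)Z_2]=O(\Delta)$.
We use $H_1\le kZ_2+P/k$ with $k=\sqrt N/\Delta$ and Proposition~\ref{prop:moments} to conclude that
\[
 \E[h(Y)(1-a)(W-Z)]=O(\sqrt N).
\]

If $\beta=0$, then $W-Z\ge y_0n/2$ when $h(Y)>0$ and $N$ is large.
Thus $\E[h(Y)(1-a)]=o(\Delta)$, and~\eqref{eq:idleness} gives $\gamma=0$ on $O$.
If $\beta>0$, we use $(1-a)(W/N-a)\ge(\min\{1,W/N\}-a)^2$.
This shows that $h(Y)(a-\min\{1,Y/\beta\})\to0$ in probability, and~\eqref{eq:idleness} gives $\gamma=\gamma_\beta$ on $O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and (c)]
Part~(c) follows from~(a) and Lemma~\ref{lem:local} with $O=(0,\infty)$.

For~(b), let $O$ be a finite union of open intervals.
The policy that uses JIQ when $Y\in O$ and JSQ otherwise is admissible.
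Apply Lemma~\ref{lem:local} to $O$ and to the interior of its complement in $(0,\infty)$.
The limit is $\pi_{\gamma^O}$, where $\gamma^O$ equals $1/y$ on $O$ and $\gamma_\beta$ elsewhere.

Given $\gamma\in\cC_\beta$ and $j\ge2$, divide $[1/j,j]$ into cells of length $1/j$.
Let $O_j$ consist of one open subinterval of each cell, possibly empty, chosen so that $\gamma^{O_j}$ and $\gamma$ have the same integral over the cell.
The intermediate value theorem provides such a choice.
Then $\int_1^y\gamma^{O_j}\to\int_1^y\gamma$ for each $y>0$.
Dominated convergence in~\eqref{eq:density} gives $\pi_{\gamma^{O_j}}\Rightarrow\pi_\gamma$.
Using the set $O_{j(N)}$ in the $N$th system, with $j(N)\to\infty$ sufficiently slowly, gives $\mu_N\Rightarrow\pi_\gamma$.
Part~(a) supplies the stronger modes of convergence.
\end{proof}

\subsection{Extremal policies, idleness, and higher moments}

\begin{proof}[Proof of Corollary~\ref{cor:extremal}]
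If $\gamma\le\tilde\gamma$, then $p_{\tilde\gamma}/p_\gamma$ is nondecreasing, so $\pi_\gamma$ is stochastically smaller than $\pi_{\tilde\gamma}$.
The function $f$ has only countably many discontinuities, and $f(Y_N)$ is uniformly integrable by Theorem~\ref{thm:tails}(b).
Apply Theorem~\ref{thm:main}(a) to nearly extremal policies and use part~(c).
By Little's law, $\Delta$ times the mean waiting time equals $(\E Y+\Delta/n)/\rho$.
The mean of $\pi_\gamma$ is continuous along the segment from $\gamma_\beta$ to $\gamma_\infty$, so part~(b) gives every intermediate value.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nds}]
Lemma~\ref{lem:barrier} gives $A>0$, and passing to the limit in~\eqref{eq:idleness} gives the formula for $\gamma$.
The sequence $(I_N)$ is tight.
For bounded Lipschitz $\omega$, divide the stationary equation for $\omega(Y,a)\ind_{\{I\le i\}}$ by $N$.
Every joint limit then satisfies
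\[
 \E\bigl[\omega(Y,A)\{\ind_{\{I=i+1\}}-(1-A)\ind_{\{I=i\}}\}\bigr]=0,
\]
which identifies the conditional geometric law.
Since $\gamma_\beta$ is not integrable at zero, $p_\gamma(0+)=0$, and~\eqref{eq:p} gives $\nu((0,\infty))=1$.
Hence $\E I=\beta\E\gamma(Y)=\beta=\E I_N$.
Weak convergence with convergence of means implies uniform integrability along the subsequence.
Every subsequence contains one of this kind, so the full sequence is uniformly integrable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moments}]
If $\Delta=O(\sqrt N)$, Theorem~\ref{thm:tails}(a) and Lemma~\ref{lem:basic} bound all moments of $Y^+$ and $I/\sqrt N$.
Since $Z\le W=U+I$, all the scaled observables have bounded moments of every order.
Domination by a multiple of the stationary law is preserved in time.
The bounds therefore hold uniformly in time and pass to the limiting diffusions by Fatou's lemma.
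They upgrade each weak limit to Wasserstein convergence of every order.
\end{proof}

\section{Conclusion}

Below the Halfin--Whitt scale, admissibility alone determines the possible stationary population limits.
At each population level, a policy can produce any mean idleness between the values for JSQ and JIQ, and no other.
Fluctuating occupancy and very long queues do not enlarge this range.

Some questions remain open here.
In the Halfin--Whitt regime we obtain an exponential tail but not its optimal exponent.
We prove no process limit for general policies, and the higher moments that we control are those of the population.
Higher moments of an individual job's delay depend on the longest queues and need separate estimates.

\appendix

\section{Integrability and idleness tails}
\label{app:basic}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Couple the system with a uniformly routed system, whose quantities carry a prime, and start both empty.
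Let $n_k=\#\{i:Q_i\ge k\}$ and $h_k=\sum_i(Q_i-k)^+$.
The systems share the arrivals and a rate-$N$ stream of potential services, each event carrying a common uniform mark $\xi$.
An arrival joins a queue with at least $k$ jobs exactly when $\xi\le\Pp(Q_\iota\ge k\mid Q)$.
For $k\ge1$, a potential service removes a job from such a queue exactly when $\xi\le n_k/N$.

We claim that $h_k\le h_k'$ for all $k\ge0$ at all times.
Suppose that these inequalities hold before an event and that $h_k=h_k'$.
The neighboring inequalities give $n_k\le n_k'$ and $n_{k+1}\ge n_{k+1}'$.
By Assumption~\ref{ass}, an arrival that increases $h_k$ also increases $h_k'$.
A service that decreases $h_k'$ also decreases $h_k$.
This proves the claim.
Taking $k=0$ and letting time tend to infinity shows that $S$ is stochastically bounded by a sum of $N$ independent geometric variables of ratio $\rho$.

Level crossing for $I$ gives $\lambda\Pp(I=i+1)\le(N-i)\Pp(I=i)$.
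For $i\ge\Delta$, we have $(N-i)/\lambda\le e^{-(i-\Delta)/N}$.
Hence $\Pp(I=i+k)\le e^{-k(k-1)/(2N)}\Pp(I=i)$ for $i\ge\lceil\Delta\rceil$.
Sum over these $i$ and use $\Pp(I\ge1)\le\min\{1,\Delta\}$.
\end{proof}

\section{The optimal exponent}
\label{app:sharp}

The proof of Theorem~\ref{thm:tails}(a) treats $I$ as being of order $\sqrt N$.
We improve this to a small multiple of $\sqrt N$ by adding a corrector on the states where $Z$ is small.

\begin{proof}[Proof of Theorem~\ref{thm:tails}(b)]
Fix $0<\kappa<1$ and take $\sigma=\kappa\Delta/\lambda$, so $\delta=(1-\kappa)\Delta$.
Let $w=L\sqrt N$ and $s=56\sigma N/w$.
Since $\sigma N/\delta$ is bounded, we can choose the constant $L\ge2$ so that $6s^2\le\sigma\delta/2$ for large $N$.
Because $\Delta=o(\sqrt N)$, we have $\sigma w\to0$.
For large $N$, also $\sigma\le s\le1$ and $N-\Delta\le\lambda z^2\le N+2\Delta$.

Define $\psi$ on $\R$ by $\psi(2w)=0$ and $\psi'(x)=-2\min\{1,(2-x/w)^+\}$.
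Put
\[
 F=\psi(Z-I)-\frac{20w}NI\ind_{\{Z\le3w\}},\qquad\Psi=1+\sigma F.
\]
Then $-20w\le F\le4w+2I$.
Under $\cG_0$, the process $Z-I$ has unit jumps, total jump rate at most $3N$, and drift at least $I-\Delta-2Z\busy$.
Since $0\le\psi''\le2/w$,
\[
 \cG_0\psi(Z-I)\le-|\psi'(Z-I)|\bigl(I-\Delta-2Z\busy\bigr)+\frac{3N}w\ind_{\{Z-I<2w+1\}}.
\]

On $\{I=0\}$ and for large $N$, this is at most $10w\ind_{\{Z\le3w\}}$.
The second term of $F$ contributes $-(20w/N)M\ind_{\{Z\le3w\}}\le-10w\ind_{\{Z\le3w\}}$.
Thus $\cG_0F\le0$ there.
On $\{I>0\}$, the variable $Z$ can only decrease, which can only lower the second term of $F$.
Hence, on $\{I>0\}$,
\[
 \cG_0F\le-2I\ind_{\{Z\le w\}}+2\Delta+\frac{3N}w+\frac{20w}N(I+3w+2\Delta).
\]
Also, $I\Psi\le(1+4\sigma w)I+2\sigma I^2$ and $2IZ/w\ge2I\ind_{\{Z>w\}}$.
Adding these bounds gives, in every state and for large $N$,
\begin{equation}
 I\Psi+\cG_0F+\frac2w\bigl(\Lambda^2\idle-I^2/2-IZ\bigr)\le\frac{7N}w\idle.
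 \label{eq:corrector}
\end{equation}

Since $\varphi_3(1)=\varphi_3(2)=0$, no transition changes both $T$ and $(I,Z)$.
Thus $\cG(\Psi T)=\Psi\cG T+\sigma T\cG_0F$.
For large $N$, we have $\Psi\ge1/2$ everywhere and $\Psi\le2$ on $\{I=0\}$.
Let $\cV=z^{U+1}\Psi T+(2\sigma/w)\chi(I)z^WT$.
Lemma~\ref{lem:product}, \eqref{eq:potential}, and~\eqref{eq:corrector} give
\[
 z^{-U}\cL\cV
 \le12W+\Psi\bigl\{(6s^2-\sigma\delta)T-D\idle\bigr\}+\frac s8T\idle
 \le12W-\frac14D\idle.
\]
The comparison theorem and Lemma~\ref{lem:reduction} with $C_0=48$ yield $\limsup_N\log\E z^U\le101\kappa/(1-\kappa)$.
Since $n\log z\to\kappa$ and $\kappa<1$ is arbitrary, the result follows.
\end{proof}

\section{Lower bound on the waiting fraction}
\label{app:barrier}

\begin{proof}[Proof of Lemma~\ref{lem:barrier}]
Put $t_*=N^{3/4}$, $\ell=\lceil N^{2/3}/\Delta\rceil$, and $\varepsilon=a_0/10$.
We follow the stationary process on $[0,t_*]$ and bound the probability in the lemma at time $t_*$.

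\emph{A test function.}
Let $\xi$ be a random walk started at $1$, with upward rate $1$ and downward rate $1/4$, absorbed at $0$.
It survives forever with probability $3/4$ and then has speed $3/4$.
For $k\ge1$, put $w_k(t)=\Pp(\xi_{t_*-t}\ge k)$ and $d_k(t)=\Pp(\xi_{t_*-t}=k)$, and set $d_0=0$.
Then
\[
 w_k'=d_k/4-d_{k-1},\qquad w_1\ge3/4,\qquad w_k(t_*)=\ind_{\{k=1\}}.
\]
For large $N$, also $w_k(0)\ge1/2$ whenever $k\le t_*/2$.
Define
\[
 \Theta=\frac1N\sum_{k\ge1}w_kZ_k,\qquad
 G=\frac1N\sum_{k\ge1}d_kZ_k,\qquad
 \Upsilon=\frac1N\sum_iw_{J_i+1}=w_1-G.
\]
Since $w_k$ is nonincreasing in $k$, Assumption~\ref{ass} shows that arrivals contribute at least $\alpha\Upsilon$ to $\cL\Theta$.
Services contribute $-aw_1+N^{-1}\sum_kd_{k-1}Z_k$.
Hence
\[
 (\partial_t+\cL)\Theta\ge\alpha\Upsilon-aw_1+G/4=(\alpha-a)\Upsilon+(1/4-a)G.
\]
On $\{I>0\}$, we have $(\partial_t+\cL)\Upsilon=(4N)^{-1}\sum_id_{J_i+1}\le w_1/4$.
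Also, $(1-a)w_1\le\Upsilon\le1$.
Put $\widetilde\Theta=\Theta-I\Upsilon/N$.
The formula for $\cL I$ in~\eqref{eq:generators} gives
\begin{equation}
 (\partial_t+\cL)\widetilde\Theta
 \ge\frac{(I-\Delta)\Upsilon}N-\frac{Iw_1}{4N}
 \ge\frac{3I}{8N}-\frac\Delta N
 \qquad\text{on }\{a\le1/4\}.
 \label{eq:barrier-drift}
\end{equation}

\emph{Exceptional events.}
For $j\ge0$, the set $\{I>0,\ \max_iJ_i\ge j\}$ is left at rate at most $\lambda+1$.
It is entered at rate $M\ge3N/4$ from every state with $I=0$, $a\le1/4$, and $\max_iJ_i\ge j$.
Therefore
\begin{equation}
 \Pp\bigl(a\le1/4,\ \max_iJ_i\ge j\bigr)\le4\,\Pp\bigl(I>0,\ \max_iJ_i\ge j\bigr).
 \label{eq:convert}
\end{equation}
Let $t_1$ be the first time at which $a\le1/4$.
By~\eqref{eq:visits} and~\eqref{eq:convert} with $j=0$, we have $\Pp(t_1\le t_*)\le4\Delta(1+2Nt_*)$.
We exclude three events.
\begin{enumerate}
\item[(i)] $I$ exceeds $\varepsilon N$ at some time in $[0,t_*]$.
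\item[(ii)] $a(0)\le1/4$ and $\max_iJ_i(0)\ge\ell$.
\item[(iii)] $t_1\le t_*$, and the compensated martingale of $\widetilde\Theta$ or of $S/N$ oscillates by more than $\varepsilon$ on $[t_1,t_*]$.
\end{enumerate}
Each has probability $O(\Delta N^{-2})$.
For~(i), use~\eqref{eq:visits} and Lemma~\ref{lem:basic}.
For~(ii), use~\eqref{eq:convert} and Proposition~\ref{prop:moments}.
For~(iii), both martingales have jumps at most $2/N$ and predictable quadratic variation at most $8t_*/N$.
Conditional on the history up to $t_1$, Freedman's inequality~\cite{Freedman} bounds the probability of the oscillation by $O(e^{-cN^{1/4}})$ for some $c>0$.

\emph{The remaining paths.}
Suppose that none of these events occurs, $V(t_*)\ge y_0$, and $a(t_*)\le1/4$.
Let $[t_0,t_*]$ be the maximal interval ending at $t_*$ on which $a\le1/4$; then $t_0\ge t_1$.
Since $\Theta(t_*)=a(t_*)$ and $\Delta t_*/N\to0$, integration of~\eqref{eq:barrier-drift} gives
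\[
 a(t_*)\ge\Theta(t_0)+\frac3{8N}\int_{t_0}^{t_*}I\,\dd t-2\varepsilon-o(1).
\]
If $t_0>0$, then $a(t_0)\ge1/4-1/N$, so $\Theta(t_0)\ge3/16-o(1)$ and $a(t_*)>1/8$ for large $N$.
If $t_0=0$, then every $J_i(0)$ is less than $\ell$, and for large $N$,
\[
 \Theta(0)\ge\frac1{2N}\sum_i\min\{J_i(0),\lfloor t_*/2\rfloor\}
 \ge\frac{W(0)}{2N}\min\Bigl\{1,\frac{\lfloor t_*/2\rfloor}\ell\Bigr\}
 \ge\frac{W(0)}{2Bn}.
\]
Moreover, $W(t_*)\le W(0)+\int_0^{t_*}I\,\dd t+2\varepsilon N$ and $N\le Bn$.
Thus $a(t_*)\ge3y_0/(8B)-3\varepsilon-o(1)>y_0/(4B)$ for large $N$.
In both cases $a(t_*)>a_0$.
\end{proof}

\end{document}
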